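\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{The Randall-Sundrum model at finite detuning:\\
Exact Radion Potential and Supersymmetry Breaking}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The radion effective theory of the supersymmetric Randall-Sundrum model with detuned branes is known to leading order in the four-dimensional curvature. I compute its bosonic two-derivative action to all orders in the curvature and in the radion. The potential is an elementary function with a single, global minimum. I also obtain the exact gravitino mass equation and the complete one-loop potential for the graviphoton Wilson line. For all tensions that admit an AdS$_4$ vacuum, the only minimum of this potential is the point of maximal supersymmetry breaking. The results include the case of two positive tension branes, which the curvature expansion does not reach.
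\end{abstract}

\section{Introduction}

In a warped compactification the four-dimensional scales depend exponentially on the size of the extra dimension, so the potential for this size is of central importance. In the Randall-Sundrum (RS) model \cite{rs} the potential vanishes, because both brane tensions are tuned. If the tensions are detuned, the branes are curved and their distance is fixed \cite{kaloper}. When the curvature is negative the model has a supersymmetric extension \cite{bb}, in which a Wilson line of the graviphoton breaks supersymmetry \cite{wilson}.

Bagger and Redi found the K\"ahler potential and superpotential of the radion multiplet \cite{radion,talk}. Katz, Redi, Shadmi and Shirman added the one-loop potential for the Wilson line \cite{krss,kss}. Both results hold to first order in $1/L^2$, where $L$ is the AdS$_4$ radius, and so they require tensions close to the RS values. Beyond this order, appendix B of \cite{radion} gives evidence for the terms up to cubic order in the fields. The recent effective theory of \cite{lnr}, which includes a stabilizing scalar, also treats the curvature as a perturbation.

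In this paper I remove the expansion in the curvature. I derive the radion potential and the scalar kinetic terms to all orders in $1/L^2$ and in the fields, and show that every other bosonic tree-level term contains at least four scalar gradients. I then reduce the gravitino spectrum to a single equation and use it to sum the one-loop potential over the whole Kaluza-Klein (KK) tower in AdS$_4$. The bosonic action of \cite{radion,talk} and the gravitational Wilson line potentials of \cite{krss,kss} are recovered as limits.

The bosonic calculation combines two existing ideas. The first is Douglas's definition of an off-shell potential, in which the warp factor solves a linear constraint at fixed Planck mass \cite{douglas}. The second is to keep the warped volume element independent of the radion, as in \cite{radion} (see also \cite{lr}). On the fermionic side, gravitino modes were studied for equal tensions and special boundary conditions in \cite{lm}, and for small detuning and small Wilson line in \cite{kss}. The Casimir energy of a bulk scalar between AdS$_4$ branes was computed in \cite{norman}.

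\section{The model}

I work on the interval between the two branes, with signature $(-++++)$ and with $R<0$ in AdS. The bosonic action of \cite{bb} is
\begin{equation}
S=M_5^3\int d^5x\sqrt{-G}\Big(R_5+12k^2-\frac12{\cal F}_{MN}{\cal F}^{MN}\Big)
-\sum_{i=0,\pi}T_i\int d^4x\sqrt{-g_i}+S_{\rm GH}+S_{\rm CS}.
\label{action}
\end{equation}
Here ${\cal F}=dB$ is the graviphoton field strength, $S_{\rm GH}$ is the Gibbons-Hawking term and $S_{\rm CS}\propto\int B\wedge{\cal F}\wedge{\cal F}$. The components $B_m$ vanish on the branes. With $T=6M_5^3k$ the tuned tension, I define
\begin{equation}
t_i=\frac{T_i}{T},\qquad a_i=\frac{1-t_i}{1+t_i},\qquad w=e^{-2\pi kr},
\end{equation}
where $\pi r$ is the proper distance between the branes.

There is an AdS$_4$ vacuum when $|t_i|<1$ and $t_0+t_\pi>0$. Unless otherwise stated I assume these inequalities and nothing else about the tensions. The vacuum is
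\begin{equation}
ds^2=F(y)^2g_{mn}dx^mdx^n+dy^2,\qquad F=\frac{\cosh\rho}{kL},\qquad \rho=ky+\rho_0,
\label{vacuum}
\end{equation}
with the branes at $\tanh\rho_0=-t_0$ and $\tanh\rho_\pi=t_\pi$. As in \cite{talk}, I normalize $g_{mn}$ by $4k^2L^2=1/a_0$. The radius $r_0$ and the Planck mass are given by
\begin{equation}
w_0\equiv e^{-2\pi kr_0}=a_0a_\pi<1,\qquad
M_4^2=\frac{2M_5^3}{k^3L^2}\,I,\qquad I=\int_{\rho_0}^{\rho_\pi}\cosh^2\!\rho\,d\rho .
\label{planck}
\end{equation}
The Wilson line is a classical modulus. I parametrize it by $b$ or by the angle $\theta$,
\begin{equation}
\beta\equiv\int B_y\,dy=\sqrt{\tfrac32}\,\pi b,\qquad \theta=3\pi kb .
\end{equation}

The effective theory of \cite{radion,talk} is written in terms of $\tau=r+ib$. It has
\begin{equation}
K=-3M_4^2\log\big[1-e^{-\pi k(\tau+\bar\tau)}\big],\qquad
P\propto\frac1L\big(1-e^{\pi kr_0}e^{-3\pi k\tau}\big).
\label{KP}
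\end{equation}
The corresponding scalar metric, potential and gravitino mass are
\begin{equation}
K_{\tau\bar\tau}=\frac{3\pi^2k^2M_4^2\,w}{(1-w)^2},\quad
V=-\frac{3M_4^2}{L^2}\frac{(1-w_0)(w_0-w^2)}{w_0(1-w)^2},\quad
m_{3/2}^2L^2=1+\frac{\sin^2(\theta/2)}{\sinh^2\pi kr_0}.
\label{leading}
\end{equation}
These formulas apply at weak detuning, $1/a_\pi=(T+T_\pi)/(T-T_\pi)\to0$ with $r_0$ fixed. When both tensions are positive, this expansion parameter is larger than one.

\section{Bosonic effective action}

\subsection{The warp factor away from the vacuum}

Consider first a constant but arbitrary $r$, and the metric $ds^2=u(y)g_{mn}(x)dx^mdx^n+dy^2$ with $0\le y\le\pi r$. The action (\ref{action}) becomes $\int d^4x\sqrt{-g}\,\big(M_5^3R\int u\,dy-U[u]\big)$, where
\begin{equation}
U[u]=-3M_5^3\Big[\int_0^{\pi r}(u'^2+4k^2u^2)\,dy-2kt_0\,u(0)^2-2kt_\pi\,u(\pi r)^2\Big].
\label{U}
\end{equation}
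Following \cite{douglas}, I make $U$ stationary at fixed
\begin{equation}
\int_0^{\pi r}u\,dy=z_*\equiv\frac{M_4^2}{2M_5^3}.
\label{norm}
\end{equation}
With a Lagrange multiplier $\sigma$, this gives the linear problem
\begin{equation}
-u''+4k^2u=\sigma,\qquad u'(0)=-2kt_0\,u(0),\qquad u'(\pi r)=2kt_\pi\,u(\pi r).
\label{warp}
\end{equation}
Integrating (\ref{U}) by parts, the stationary value is
\begin{equation}
V(r)\equiv U[u]=-\tfrac32\,\sigma M_4^2 .
\label{Vsigma}
\end{equation}

The two boundary conditions determine the solution up to its normalization. It is proportional to
\begin{gather}
v(y)=w_0-w^2+A\,e^{-2ky}+\tilde A\,e^{-2k(\pi r-y)},\label{v}\\
A=\tfrac12\big[a_\pi(1-w)+w-w_0\big],\qquad \tilde A=\tfrac12\big[a_0(1-w)+w-w_0\big].\nonumber
\end{gather}
For instance, the condition at $y=0$ reads $2a_0A-2w\tilde A=(1-a_0)(w_0-w^2)$, which holds identically. Imposing (\ref{norm}) gives
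\begin{equation}
u=\frac{kM_4^2}{M_5^3}\,\frac{v}{n(w)},\qquad
\sigma=\frac{4k^3M_4^2}{M_5^3}\,\frac{w_0-w^2}{n(w)},
\label{usol}
\end{equation}
where
\begin{equation}
n(w)\equiv2k\int_0^{\pi r}v\,dy=\tfrac12(a_0+a_\pi)(1-w)^2+(1-w)(w-w_0)-(w_0-w^2)\log w .
\label{n}
\end{equation}

For this to define a metric, $u$ must be positive. At the branes
\begin{equation}
v(0)=\tfrac12(1-w)(1+a_0)(w+a_\pi),\qquad v(\pi r)=\tfrac12(1-w)(1+a_\pi)(w+a_0),
\label{ends}
\end{equation}
and both values are positive. In the interior, (\ref{v}) obeys the first integral
\begin{gather}
v'^2-4k^2v^2+8k^2(w_0-w^2)\,v=4k^2\,Q(w),\label{first}\\
Q(w)\equiv(w_0-w^2)^2-4wA\tilde A=(1-w)(w_0-w)(w+a_0)(w+a_\pi).\label{Q}
\end{gather}
If $w>w_0$, then $Q<0$, and (\ref{first}) excludes a zero of $v$. If $w\le w_0$, then $-v''+4k^2v=4k^2(w_0-w^2)>0$, which excludes a non-positive minimum. Therefore $v$, $n$ and $u$ are positive for every $0<r<\infty$.

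\subsection{Integrating out the Kaluza-Klein modes}

Now let the fields depend on $x$. It is convenient to use the coordinate $z=\int_0^yu\,dy$, whose range $[0,z_*]$ does not depend on $r$. I denote the profile (\ref{usol}) in this coordinate by $u(z;r)$. A general metric near the vacuum can be brought to the form
\begin{equation}
ds^2=u\big(z;r(x)\big)\,\hat g_{mn}(x,z)\,dx^mdx^n+\frac{dz^2}{u\big(z;r(x)\big)^2},
\label{gauge}
\end{equation}
where
\begin{equation}
\hat g_{mn}=g_{mn}(x)+h_{mn}(x,z),\qquad\int_0^{z_*}h_{mn}\,dz=0 .
\label{split}
\end{equation}
To see this, set $N=\sqrt{G_{zz}}$. A diffeomorphism with $\xi^z=0$ on the branes gives $\delta N=\partial_z(N\xi^z)$. This removes every fluctuation of $N$ except that of $\int N\,dz=\pi r(x)$. Then $\delta G_{mz}=N^2\partial_m\xi^z+G_{mn}\partial_z\xi^n$ can be used to remove $G_{mz}$. Only integrations over $z$ are needed, so the gauge can be reached order by order in the fluctuations and imposed in the action. The radion $r(x)$ is the proper distance, as in \cite{radion}, and $h_{mn}$ contains the massive gravitons.

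Similarly, gauge transformations that vanish on the branes set $B_z=\beta(x)/z_*$. I write
\begin{equation}
B=d\Big(\frac{z\beta}{z_*}\Big)-\eta\,d\beta+C_m(x,z)\,dx^m,\qquad
\eta(z;r)=\frac{\int_0^zu^{-2}dz}{\int_0^{z_*}u^{-2}dz},
\end{equation}
so that ${\cal F}=d\beta\wedge d\eta+dC$. The field $C_m$ vanishes on the branes and contains the massive vectors.

For the metric (\ref{gauge}), the intrinsic curvature of the slices enters the action as
\begin{equation}
\sqrt{-G}\,R(u\hat g)=\sqrt{-\hat g}\,\Big[R(\hat g)-3\hat\Box\log u-\frac32(\partial\log u)^2\Big].
\end{equation}
The second term is a total derivative, which is the reason for using $z$. The full action is therefore
\begin{equation}
S=M_5^3\!\int\! d^4x\,dz\sqrt{-\hat g}\Big[R(\hat g)-\frac32(\partial\log u)^2
-u^2{\cal F}_{mz}{\cal F}^m{}_z-\frac1{2u}{\cal F}_{mn}{\cal F}^{mn}\Big]+S_0+S_{\rm CS}.
\label{full}
\end{equation}
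Indices are raised with $\hat g$, and $\partial$ denotes the four-dimensional gradient. The term $S_0$ collects the extrinsic curvature terms, the cosmological constant and the tensions. It contains no $x$-derivatives, and it equals $-\int\sqrt{-g}\,U[u]$ when $h_{mn}=0$.

The terms of (\ref{full}) that are linear in the heavy fields are the following.
\begin{enumerate}
\item $R(\hat g)$ gives the Einstein tensor of $g$ times $\int h_{mn}dz$. This vanishes by (\ref{split}).
\item In $S_0$ only the trace of $h_{mn}$ can appear linearly. A trace $h_{mn}=\epsilon\,g_{mn}$ is a variation $\delta u=\epsilon u$ at fixed $y$, with $\int\delta u\,dy=\int\epsilon\,dz=0$. By construction $U$ is stationary under such variations, at each $x$.
\item The term $u^2{\cal F}_{mz}{\cal F}^m{}_z$ gives $u^2\partial_z\eta\,\partial^m\beta\,\partial_zC_m$. This integrates to zero, because $u^2\partial_z\eta$ does not depend on $z$.
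\item At $C=0$ one has ${\cal F}\wedge{\cal F}=0$. Hence $S_{\rm CS}$ and its first variation vanish.
\item All other linear terms come from $(\partial\log u)^2$, from $(\partial\beta)^2$, or from ${\cal F}_{mn}|_{C=0}=2\,\partial_r\eta\,\partial_{[m}\beta\,\partial_{n]}r$. Each carries at least two factors of $\partial r$ or $\partial b$.
\end{enumerate}
A tree diagram with heavy internal lines has at least two end vertices, and an end vertex is linear in the heavy fields. Integrating out $h_{mn}$ and $C_m$ thus produces only terms with at least four scalar gradients. The term ${\cal F}_{mn}{\cal F}^{mn}$ at $C=0$ is of the same kind. To all orders in the expansion about the vacuum, the tree-level effective action is
\begin{equation}
S_{\rm eff}=\int d^4x\sqrt{-g}\Big[\frac{M_4^2}2R-Z_r(r)(\partial r)^2-Z_b(r)(\partial b)^2-V(r)\Big]+S_{\ge4},
\label{eff}
\end{equation}
where every term in $S_{\ge4}$ has at least four factors of $\partial r$ or $\partial b$. The potential is (\ref{Vsigma}), and
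\begin{equation}
Z_r=\frac{3M_5^3}2\int_0^{z_*}\big[\partial_r\log u(z;r)\big]^2dz,\qquad
Z_b=\frac{3\pi^2M_5^3}{2}\Big(\int_0^{z_*}\frac{dz}{u^2}\Big)^{-1}.
\label{Z}
\end{equation}
These are integrals of elementary functions of $y$, since $dz=u\,dy$ and $\partial_r\log u|_z=\partial_y\big(u^{-1}\partial_rz|_y\big)$.

No expansion in $1/L$ has been made. In these variables no higher powers of the curvature appear outside $S_{\ge4}$, so nothing corrects $V$ in a curved background. The remainder $S_{\ge4}$ is non-local at the KK scale, and at finite detuning it is needed for amplitudes with four or more scalars.

\section{The gravitino}

\subsection{Mass equation}

Gauging away the Wilson line moves $\theta$ into the gravitino boundary conditions \cite{wilson}. Write the two Weyl components as $\psi_{mi}=b_i(y)\psi_m(x)$, where $\psi_m$ is a four-dimensional gravitino of mass $\mu/L$. A massless gravitino in AdS$_4$ has $\mu=1$. In terms of $f_1=Fb_1$ and $f_2=Fb_2^*$, the mode equations (see \cite{bb} and appendix B of \cite{kss}) are
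\begin{equation}
\frac{d}{d\rho}\begin{pmatrix}f_1\\f_2\end{pmatrix}
=\begin{pmatrix}-3/2&\mu\sech\rho\\-\mu\sech\rho&3/2\end{pmatrix}\begin{pmatrix}f_1\\f_2\end{pmatrix},
\label{modes}
\end{equation}
with
\begin{equation}
f_2^*=\alpha_if_1\ \text{ at }\rho=\rho_i,\qquad\alpha_0=e^{\rho_0},\qquad\alpha_\pi=e^{\rho_\pi+i\theta}.
\label{bc}
\end{equation}
The sign of $\theta$ will not matter. As a problem for four real functions this is self-adjoint, because the boundary form ${\rm Re}(\tilde b_2b_1-\tilde b_1b_2)$ vanishes. The eigenvalues are therefore real. They come in pairs $\pm\mu$, related by $b_i\to ib_i$, and each pair is one Majorana gravitino.

Let ${\cal U}(\mu)$ be the transfer matrix of (\ref{modes}) from $\rho_0$ to $\rho_\pi$. It is real for real $\mu$ and has unit determinant. Its diagonal entries are even in $\mu$ and the other two are odd. Starting from $(f_1,f_2)=(c,\alpha_0c^*)$, the condition at $\rho_\pi$ is
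\begin{equation}
({\cal U}_{21}-\alpha_0\alpha_\pi^*{\cal U}_{12})\,c+(\alpha_0{\cal U}_{22}-\alpha_\pi^*{\cal U}_{11})\,c^*=0 .
\end{equation}
There is a non-zero solution when the two coefficients have equal modulus. In the difference of their squared moduli, $\cos\theta$ multiplies $\det{\cal U}=1$. The characteristic function is then
\begin{align}
\Delta(\mu,\theta)&\equiv\frac{|\alpha_0{\cal U}_{22}-\alpha_\pi^*{\cal U}_{11}|^2-|{\cal U}_{21}-\alpha_0\alpha_\pi^*{\cal U}_{12}|^2}{4|\alpha_0\alpha_\pi|}
=D(\mu)D(-\mu)+\sin^2\frac\theta2,\label{Delta}\\
D(\mu)&=\frac{{\cal U}_{21}+\alpha_0{\cal U}_{22}-|\alpha_\pi|({\cal U}_{11}+\alpha_0{\cal U}_{12})}{2|\alpha_0\alpha_\pi|^{1/2}}.
\end{align}
The last form of (\ref{Delta}) defines $\Delta$ for complex $\mu$.

To compute $D$, take the solution of (\ref{modes}) equal to $(e^{-\rho_0/2},e^{\rho_0/2})$ at $\rho_0$, and define
\begin{equation}
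X=e^{-\rho/2}f_1+e^{\rho/2}f_2,\qquad Y=e^{-\rho/2}f_2-e^{\rho/2}f_1 .
\end{equation}
Then $Y(\rho_\pi)=2D(\mu)$. With a dot for $d/d\rho$, the mode equations become
\begin{equation}
\dot X=2\tanh\rho\,X+(\mu+2)\sech\rho\,Y,\qquad
\dot Y=-\tanh\rho\,Y-(\mu-1)\sech\rho\,X .
\end{equation}
Eliminating $X$ gives
\begin{equation}
-\ddot Y+Y=\mu(\mu+1)\sech^2\!\rho\;Y,\qquad Y(\rho_0)=0,\qquad\dot Y(\rho_0)=2(1-\mu).
\label{PT}
\end{equation}
This is the associated Legendre equation of order one in $\tanh\rho$. The Ferrers functions $\mathsf P^1_\mu$ and $\mathsf Q^1_\mu$ have Wronskian $\mu(\mu+1)$ with respect to $\rho$. Therefore
\begin{equation}
D(\mu)=(1-\mu)W(\mu),\qquad
W(\mu)=\frac{\mathsf P^1_\mu(-t_0)\,\mathsf Q^1_\mu(t_\pi)-\mathsf Q^1_\mu(-t_0)\,\mathsf P^1_\mu(t_\pi)}{\mu(\mu+1)} .
\label{W}
\end{equation}

The function $W$ is the value at $\rho_\pi$ of the solution of (\ref{PT}) that starts with unit slope. In particular
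\begin{equation}
W(0)=W(-1)=\sinh\pi kr_0,\qquad W(1)=I\sech\rho_0\sech\rho_\pi .
\label{Wvalues}
\end{equation}
It is an entire function of $\mu(\mu+1)$ of order $1/2$. Its zeros are the Dirichlet eigenvalues of (\ref{PT}), which I write as $\nu_j(\nu_j+1)$ with $0<\nu_1<\nu_2<\dots$. Hadamard's factorization gives
\begin{equation}
W(\mu)W(-\mu)=\sinh^2\!\pi kr_0\;\prod_{j\ge1}\Big(1-\frac{\mu^2}{\nu_j^2}\Big)\Big(1-\frac{\mu^2}{(\nu_j+1)^2}\Big).
\label{product}
\end{equation}
On the whole line the eigenfunctions are $\mathsf P^1_j(\tanh\rho)$. Dirichlet eigenvalues decrease as the interval grows, so $\nu_j>j$, and $\nu_j$ decreases to $j$ as $t_0,t_\pi\to1$.

\subsection{One-loop determinant}

The bosons are neutral, and a constant $B_y$ enters $S_{\rm CS}$ only through a total derivative. At one loop the dependence on $\theta$ therefore comes from the gravitino and its ghosts. For $\theta\ne0$ mod $2\pi$ one can choose the gauge $\psi_5=0$. The action is then a sum of Rarita-Schwinger actions in AdS$_4$, with masses $\mu_l(\theta)/L$.

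The product over the tower is given by the Gel'fand-Yaglom formula \cite{gy},
\begin{equation}
\prod_l\frac{\lambda^2+\mu_l(\theta)^2}{\lambda^2+\mu_l(\theta')^2}=\frac{\Delta(i\lambda,\theta)}{\Delta(i\lambda,\theta')} .
\label{GY}
\end{equation}
The zeros fix this ratio up to a constant. The constant is fixed by requiring that the ratio tend to one as $\lambda\to\infty$. Any local gauge invariant regulator has this property, since $\theta$ can be gauged away locally.

Setting $L=1$, each mode has the kinetic operator $\gamma^{mnp}{\cal D}_n$, with ${\cal D}_n=\nabla_n+\frac\mu2\gamma_n$ and $[{\cal D}_m,{\cal D}_n]=\frac12(\mu^2-1)\gamma_{mn}$. Decompose
\begin{equation}
\psi_m=\psi_m^\perp+{\cal D}_m\zeta+\gamma_m\chi ,
\end{equation}
where $\psi^\perp_m$ is transverse and $\gamma$-traceless. The Jacobian does not depend on $\mu$, because changing $\mu$ only shifts $\chi$ by a multiple of $\zeta$. One finds
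\begin{equation}
\gamma^{mnp}{\cal D}_n\psi_p=(\gamma\!\cdot\!\nabla+\mu)\psi^{\perp m}-2{\cal D}^m\chi
+\gamma^m\Big[2(\gamma\!\cdot\!\nabla-\mu)\chi-\frac32(\mu^2-1)\zeta\Big].
\end{equation}

The spin-$\frac12$ part cancels against the ghosts. For each real mode of a four-dimensional Majorana spinor, the $(\zeta,\chi)$ block has determinant $-3(\mu^2-1)$. By (\ref{GY}) at $\lambda^2=-1$, the Pfaffian of the tower is proportional to $\Delta(1,\theta)^{1/2}=|\sin(\theta/2)|$. The ghost operator is read off from $\delta\psi_5$ \cite{wilson}. It acts as $\partial_\rho\pm\frac12$ on the two supersymmetry parameters, which obey $\varepsilon_2=\alpha_i\varepsilon_1$ on the branes. Its characteristic function is proportional to $\alpha_0e^{\pi kr_0}-\alpha_\pi\propto1-e^{i\theta}$. This shows that the gauge can be reached for $\theta\ne0$, and that the commuting ghosts give $|\sin(\theta/2)|^{-1}$ for each real mode.

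Only $\psi^\perp_m$ is left. On Euclidean AdS$_4$ the operator $-(\gamma\cdot\nabla)^2$ has eigenvalues $\lambda^2\ge0$ on these fields. The density of eigenvalues per unit volume, for each of the eight components, is $d\omega/8\pi^2$, where \cite{ch}
\begin{equation}
d\omega=\lambda(\lambda^2+4)\coth(\pi\lambda)\,d\lambda,\qquad 0<\lambda<\infty .
\end{equation}
A Majorana field contributes $-\frac14{\rm Tr}\log(\lambda^2+\mu^2)$ to the Euclidean effective action. Restoring $L$, and dropping terms that do not depend on $\theta$, the one-loop potential is
\begin{equation}
V_1=-\frac1{4\pi^2L^4}\int d\omega\,\sum_l\log\big[\lambda^2+\mu_l(\theta)^2\big].
\label{V1sum}
\end{equation}

\section{Results}

\subsection{Radion stabilization}

From (\ref{Vsigma}), (\ref{usol}) and (\ref{n}), the classical potential for arbitrary tensions is
\begin{equation}
\boxed{\;V(r)=-\frac{6k^3M_4^4}{M_5^3}\;
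\frac{w_0-w^2}{\frac12(a_0+a_\pi)(1-w)^2+(1-w)(w-w_0)+2\pi kr\,(w_0-w^2)}\;}
\label{potential}
\end{equation}
The denominator is $n(w)$, which was shown to be positive. Differentiating, one finds
\begin{equation}
\frac{dV}{dr}=\frac{12\pi k^4M_4^4}{M_5^3}\,\frac{(1-w)(w_0-w)(w+a_0)(w+a_\pi)}{n(w)^2}.
\label{dV}
\end{equation}
The potential falls from $+\infty$ at $r=0$, crosses zero at $r=r_0/2$, and reaches its global minimum $-3M_4^2/L^2$ at $r=r_0$. It has no other stationary point.

At weak detuning $a_\pi\to\infty$. The first term in the denominator dominates, and (\ref{potential}) reduces to the potential in (\ref{leading}). This limit is not uniform in $r$. The leading-order potential tends to a negative constant at large distance, while the exact one tends to zero,
\begin{equation}
V\simeq-\frac{3k^2M_4^4}{\pi M_5^3\,r}\qquad(r\to\infty).
\end{equation}

Next consider the kinetic terms (\ref{Z}). Differentiating $\pi r=\int dz/u$ gives $\pi=-\int u^{-1}\partial_r\log u\,dz$. By the Cauchy-Schwarz inequality,
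\begin{equation}
Z_r\ge Z_b,
\end{equation}
with equality exactly when $\partial_ru|_z$ does not depend on $z$. In the coordinate $z$, the problem (\ref{warp}) reads $-u\,\partial_z(u\,\partial_zu)+4k^2u=\sigma$, with $\partial_zu$ prescribed at the two ends. Its first integral is
\begin{equation}
(\partial_zu)^2=4k^2-\frac{2\sigma}u+\frac{\cal E}{u^2},
\end{equation}
where ${\cal E}$ is a positive multiple of $Q(w)$. A constant shift $\delta u$ preserves the boundary conditions, and it solves the linearized equation when ${\cal E}\,\delta u/u^2=\delta\sigma$. Since $u$ is not constant, this is possible only for ${\cal E}=0$, that is at $r=r_0$. At that point the shift does solve the equation and changes $r$, so by uniqueness it is proportional to $\partial_ru$. Thus $Z_r>Z_b$ for $r\ne r_0$, and
\begin{equation}
Z_r(r_0)=Z_b(r_0)=\frac{3\pi^2M_5^3}{2kL^2(t_0+t_\pi)} .
\label{Z0}
\end{equation}
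Together with (\ref{dV}) this gives $m_r^2=V''/2Z_r=4/L^2$, the known radion mass \cite{cf,radion}.

A constant shift $u=F^2+\delta u(x)$ at fixed $z$ is precisely the ansatz of \cite{radion}. That ansatz is therefore the tangent at $r_0$ to the family (\ref{usol}). The two profiles differ at order $(r-r_0)^2$, and $U$ is stationary, so the two actions differ only from quartic order in the fields. This confirms the cubic bosonic action proposed in appendix B of \cite{radion}, and (\ref{eff}) completes it to all orders. Beyond cubic order the kinetic terms are no longer of K\"ahler form in $r+ib$. At weak detuning $u\propto e^{-2ky}$, so $\partial_zu=-2k$ for all $r$. Then $Z_r$ and $Z_b$ both reduce to $K_{\tau\bar\tau}$ in (\ref{leading}).

The potential (\ref{potential}) also applies to pure gravity with de Sitter branes, $t_0>1$ and $t_\pi<-t_0$. In this case $a_\pi<-1<a_0<0$. For $w>|a_0|$ both values in (\ref{ends}) are negative, and $v'$ is positive at both ends. Since $v'$ changes sign at most once, $v$ is negative throughout and $u\propto v/n$ is positive. By (\ref{dV}), $r_0$ is now the maximum of the potential. The range of $r$ ends at $w=|a_0|$, where the warp factor vanishes on the second brane.

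\subsection{Supersymmetry breaking}

By (\ref{Delta}) and (\ref{W}), the gravitino masses $\mu/L$ are the positive solutions of
\begin{equation}
\boxed{\;(\mu^2-1)\,W(\mu)\,W(-\mu)=\sin^2\frac{3\pi kb}2\;}
\label{spectrum}
\end{equation}
For $b=0$ the solutions are $\mu=1$ and the pairs $(\nu_j,\nu_j+1)$, as required for massive spin-two multiplets in AdS$_4$.

Let $E(\mu^2)$ be the left-hand side of (\ref{spectrum}). By (\ref{product}), $E$ is negative for $\mu^2<1$. Between the zeros $\mu^2=1$ and $\mu^2=\nu_1^2$ it is positive and $\log E$ is strictly concave, so it has a single maximum. The maximum is at least one, since otherwise two roots would become complex as $\theta$ increases. It follows that the lightest mass $m_{3/2}$ increases strictly as $\theta$ goes from $0$ to $\pi$, and stays below $\nu_1/L$. Supersymmetry breaking is maximal at $\theta=\pi$.

For small $b$, equations (\ref{planck}), (\ref{Wvalues}) and (\ref{Z0}) give
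\begin{equation}
m_{3/2}^2L^2-1\simeq\frac{\theta^2}{4I(t_0+t_\pi)}=\frac{3Z_b(r_0)}{M_4^2}\,b^2 .
\end{equation}
The same relation between the mass shift and the kinetic term holds in (\ref{leading}). Here its two sides were computed independently, so it checks the bosonic and fermionic reductions against each other at all tensions.

For finite $b$, the ratio $(m_{3/2}^2L^2-1)/\sin^2(\theta/2)$ equals $1/[W(\mu)W(-\mu)]$. By (\ref{product}) it increases strictly with $\theta$ on $(0,\pi]$. In any theory of the form (\ref{KP}), with $K=K(\tau+\bar\tau)$, $P=p_1+p_2e^{-3\pi k\tau}$ and a supersymmetric vacuum at $b=0$, the same ratio at $r=r_0$ is constant. Hence no correction of the constants in (\ref{KP}) reproduces the gravitino mass at finite detuning.

\subsection{Stabilization of the Wilson line}

Combining (\ref{GY}) and (\ref{V1sum}), the one-loop potential at $r=r_0$, measured from the supersymmetric point, is
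\begin{equation}
\boxed{\;V_1(b)=-\frac1{4\pi^2L^4}\int_0^\infty d\lambda\,\lambda(\lambda^2+4)\coth(\pi\lambda)\,
\log\Big[1+\frac{\sin^2(3\pi kb/2)}{\Phi(\lambda)}\Big]\;}
\label{oneloop}
\end{equation}
where $\Phi(\lambda)=(1+\lambda^2)\,|W(i\lambda)|^2$. By (\ref{product}), $\Phi\ge\sinh^2\pi kr_0$ and $\Phi$ grows faster than any power of $\lambda$. The integral is therefore finite and smooth in $b$. At fixed tensions the loop expansion is controlled by $k^3/M_5^3$. The one-loop shift of $r$ affects the $b$-dependence of the energy only at the next order.

The potential (\ref{oneloop}) is a strictly decreasing function of $\sin^2(\theta/2)$. For all allowed tensions it thus has exactly two stationary points in each period. The supersymmetric point $b=0$ is the maximum, and $b=1/(3k)$ is the minimum. Using (\ref{Z0}), the masses $m_b^2=\partial_b^2V_1/2Z_b$ at these points are
\begin{equation}
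m_b^2L^2=\frac{3k^3(t_0+t_\pi)}{8\pi^2M_5^3}\times
\begin{cases}-\displaystyle\int\frac{d\omega}{\Phi}, & b=0,\\[4mm]
+\displaystyle\int\frac{d\omega}{1+\Phi}, & b=\dfrac1{3k}.\end{cases}
\label{mb}
\end{equation}
At weak coupling the negative value lies above the Breitenlohner-Freedman bound $-9/4$, so the supersymmetric point is also perturbatively stable.

The weak detuning limit gives an independent check. Take $L\to\infty$ with $r_0$ and $p=\lambda/L$ fixed. Then $\sech\rho\to e^{ky}/(kL)$ and (\ref{PT}) becomes a Bessel equation, so that
\begin{equation}
V_1\to-\frac{\sin^2(\theta/2)}{4\pi^2L^2}\int_0^\infty
\frac{p\,dp}{\big[I_1(x_\pi)K_1(x_0)-K_1(x_\pi)I_1(x_0)\big]^2},
\qquad x_0=\frac pk,\quad x_\pi=\frac pk\,e^{\pi kr_0}.
\end{equation}
For large warping the bracket is $I_1(x_\pi)/x_0$. Since $(K_1/I_1)'=-1/(xI_1^2)$, one has $\int x^3I_1^{-2}dx=8c_G$, with $c_G=\frac12\int x^3(K_1/I_1)\,dx$. For small warping the bracket is $\sinh(\pi pr_0)/x_0$, and $\int x^3\sinh^{-2}\!x\,dx=\frac32\zeta(3)$. The two limits are
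\begin{equation}
V_1\to-\frac{2c_G}{\pi^2}\frac{k^2e^{-4\pi kr_0}}{L^2}\sin^2\frac\theta2,\qquad\quad
V_1\to-\frac{3\zeta(3)}{8\pi^6}\frac{1}{k^2L^2r_0^4}\sin^2\frac\theta2 .
\end{equation}
They agree, including the coefficients, with eq.~(11) of \cite{krss} and eq.~(19) of \cite{kss}. Those results were derived by a different method, from the one-loop K\"ahler potential of the tuned model.

The opposite regime, $T_0,T_\pi\to T$, has two positive tension branes far apart and lies outside the range of (\ref{KP}). Since $\nu_j>j$, the product (\ref{product}) gives
\begin{equation}
\frac{\Phi(\lambda)}{\sinh^2\pi kr_0}\le\Big(\frac{\sinh\pi\lambda}{\pi\lambda}\Big)^2
\label{bound}
\end{equation}
for all tensions. As $t_0,t_\pi\to1$ the left-hand side increases to the right-hand side, so the limit can be taken inside the integrals. Integrating by parts,
\begin{equation}
\int d\omega\,\Big(\frac{\pi\lambda}{\sinh\pi\lambda}\Big)^2
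=\frac\pi2\int_0^\infty\frac{5\lambda^4+12\lambda^2}{\sinh^2\pi\lambda}\,d\lambda=\frac1{12}+1=\frac{13}{12}.
\end{equation}
The potential and the masses in this regime are therefore
\begin{equation}
V_1\simeq-\frac{13}{48\pi^2L^4}\,\frac{\sin^2(3\pi kb/2)}{\sinh^2\pi kr_0},\qquad
m_b^2L^2\simeq\mp\frac{13}{16\pi^2}\,\frac{k^3}{M_5^3\sinh^2\pi kr_0},
\end{equation}
with the upper sign at $b=0$ and the lower sign at $b=1/(3k)$. Here the integral is dominated by $\lambda\sim1$, that is by wavelengths of the order of the AdS$_4$ radius, so it cannot be obtained with flat-space propagators.

\end{document}
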